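\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Stability and instability of fast traveling waves for the system of nonlinear Schr\"odinger equations with derivative nonlinearities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
{\bf Abstract.}
The Colin--Colin system of laser-plasma interaction has traveling ground states for all speeds below a limiting speed $c_*$. Hirayama and Ikeda proved that in one dimension they form a stable set when the speed is small. We prove stability for all speeds up to $c_*/2$. Near $c_*$ we decide between stability and instability, apart from borderline cases, by the sign of an explicit algebraic function of the coefficients. Stability for all speeds turns out to be false for one open set of coefficients and true for another. We also obtain stable sets of ground states in dimensions two and three.

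\smallskip
{\it Mathematics Subject Classification} (2020): 35Q55; 35A15; 35B35; 35C08

{\it Key words and phrases}: System of Schr\"odinger equations, Derivative nonlinearity, Ground state, Traveling waves, Stability, Instability
\end{quote}

\section{Introduction}
This paper concerns the traveling waves of the system
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu_1+\alpha\Delta u_1=-(\nabla\cdot u_3)u_2,\\
i\partial_tu_2+\beta\Delta u_2=-(\nabla\cdot\overline{u_3})u_1,\\
i\partial_tu_3+\gamma\Delta u_3=\nabla(u_1\cdot\overline{u_2}),
\end{cases}
\qquad u_j:\R\times\R^d\to\C^d,\quad d\in\{1,2,3\}.
\end{equation}
Colin and Colin \cite{CC04} derived it in the study of laser-plasma interaction, and asked whether it has stable solitary waves. We always assume
\[
\alpha,\beta,\gamma>0,\qquad\alpha\ne\gamma .
\]
Then \eqref{NLS} is locally well-posed in $\mathcal H^1:=(H^1(\R^d))^{3d}$ by \cite{H14,HKO21}, and for $d=1$ all solutions are global (see \cite[Theorem 1.1 and Remark 1.2]{HI24}). Write $U=(u_1,u_2,u_3)$, $(\alpha_1,\alpha_2,\alpha_3):=(\alpha,\beta,\gamma)$ and $\|\cdot\|:=\|\cdot\|_{L^2}$. The flow conserves the energy $E=L+N$, two charges $Q_2,Q_3$ and the momentum $\mathbf P$, where
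\begin{gather*}
L(U):=\frac12\sum_j\alpha_j\|\nabla u_j\|^2,\qquad
N(U):=-\re\int(\nabla\cdot u_3)\,\overline{u_1}\cdot u_2\,dx,\\
Q_k(U):=\frac12\left(\|u_1\|^2+\|u_k\|^2\right),\qquad
\mathbf P(U):=-\frac12\sum_j\re(iu_j,\nabla u_j)_{L^2}.
\end{gather*}
The symmetries associated with $Q_2,Q_3,\mathbf P$ are
\[
\mathcal T(\theta_2,\theta_3,y)U:=(e^{i(\theta_2+\theta_3)}u_1,e^{i\theta_2}u_2,e^{i\theta_3}u_3)(\cdot-y),
\]
and $\mathcal O(U)$ denotes the orbit of $U$ under them. A set $\mathcal K\subset\mathcal H^1$ is \emph{stable} if for every $\ep>0$ there is $\delta>0$ such that every solution starting within distance $\delta$ of $\mathcal K$ exists and stays within distance $\ep$ of $\mathcal K$ for all $t\ge0$. Otherwise $\mathcal K$ is \emph{unstable}.

For $\omega>0$ and $\bc\in\R^d$ we put $Q:=Q_2+Q_3$ and
\begin{gather*}
S_{\omega,\bc}:=E+\omega Q+\bc\cdot\mathbf P,\qquad K_{\omega,\bc}(U):=\langle S'_{\omega,\bc}(U),U\rangle=2S_{\omega,\bc}(U)+N(U),\\
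\mu_{\omega,\bc}:=\inf\{S_{\omega,\bc}(U)\mid U\ne0,\ K_{\omega,\bc}(U)=0\}.
\end{gather*}
The minimizers are the \emph{ground states}, and they form the set $\M_{\omega,\bc}$. Each ground state $\Phi$ gives the traveling wave $\mathcal T(\omega t,\omega t,\bc t)\Phi$. With $(\omega_1,\omega_2,\omega_3):=(2\omega,\omega,\omega)$, set
\[
p_j(\xi):=\alpha_j|\xi|^2-\bc\cdot\xi+\omega_j,\qquad c_j:=2\sqrt{\alpha_j\omega_j},\qquad c_*:=\min\{c_1,c_2,c_3\}.
\]
All $p_j$ are positive exactly when $|\bc|<c_*$. This is the condition $\omega>\sigma|\bc|^2/4$ of \cite{HI24}, where $\sigma^{-1}=\min\{2\alpha,\beta,\gamma\}$. For $d=1$ we write $c,P$ for $\bc,\mathbf P$.

\begin{theorem}[Hirayama--Ikeda {\cite[Theorems 1.2, 1.5, Corollary 1.6]{HI24}}]\label{known}
Let $|\bc|<c_*$. Then $\M_{\omega,\bc}\neq\emptyset$. Put $G:=(4-2d)\omega Q+(3-d)\bc\cdot\mathbf P$. If $d\le2$ and $\eta>0$, the set $\M^*_{\omega,\bc}(\eta):=\{\Phi\in\M_{\omega,\bc}\mid G(\Phi)\ge\eta\}$ is stable whenever it is not empty. If $d=1$ and $|c|$ is small enough, $\M_{\omega,c}$ is stable.
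\end{theorem}

For $d=2$ the set $\M^*_{\omega,\bc}(\eta)$ is in fact always empty (Remark~\ref{empty}). So two questions remain. Is $\M_{\omega,c}$ stable for all $|c|<c_*$ when $d=1$? Are there stable ground states when $d\ge2$? We begin with an explicit range of speeds.

\begin{theorem}[Stability up to half the limiting speed]\label{half}
Let $d=1$, $|c|<c_*$ and $\sum_{j=1}^3c_j/(c_j-|c|)\le6$. Then $\M_{\omega,c}$ is stable. In particular this holds for $|c|\le c_*/2$, that is, for $\omega\ge\sigma c^2$.
\end{theorem}

To state the main result, let $d=1$ and suppose that $c_l=c_*$ for exactly one index $l$. Set
\[
(a,b,s):=(2,3,-1),\ (1,3,1),\ (1,2,1)\quad\text{for }l=1,\ 2,\ 3\text{ respectively},
\]
\begin{equation}\label{qdef}
k:=\frac c{2\alpha_l},\qquad q_a(\xi):=p_a(k+s\xi),\qquad q_b(\xi):=p_b(\xi).
\end{equation}
Take $c=c_*$. Put $f:=q_aq_b/\xi^2$ if $l\ne3$, and $f:=q_aq_b$ if $l=3$. We assume:
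\begin{equation}\label{generic}
f\text{ attains its minimum over $\R$ at a single point }\xi_*,\text{ and }f''(\xi_*)>0 .
\end{equation}
Let $y_j,y_j'$ be the value and the derivative of $1/q_j$ at $\xi_*$, and define
\[
\Theta:=y_a^2+y_b^2+4s\,y_ay_b-\frac{(y_a'+sy_b')^2}{(\log f)''(\xi_*)} .
\]
By scaling, \eqref{generic} and the sign of $\Theta$ depend only on $(\alpha,\beta,\gamma)$.

\begin{theorem}[Stability and instability near the limiting speed]\label{main}
Let $d=1$ and $\omega>0$. In each of the following cases there is $c_0<c_*$ such that the conclusion holds whenever $c_0<|c|<c_*$.
\begin{itemize}
\item[\rm(i)] If $c_l=c_*$ for exactly one $l$, \eqref{generic} holds and $\Theta>0$, then $\M_{\omega,c}$ and every orbit in it are stable.
\item[\rm(ii)] If $c_l=c_*$ for exactly one $l$, \eqref{generic} holds and $\Theta<0$, then $\M_{\omega,c}$ and every orbit in it are unstable.
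\item[\rm(iii)] If $c_l=c_*$ for more than one $l$, then $\M_{\omega,c}$ is stable.
\end{itemize}
\end{theorem}

The answer to the first question therefore depends on the coefficients.

\begin{corollary}[Failure of stability for all speeds]\label{counter}
Let $d=1$ and let $(\alpha,\beta,\gamma)$ be close enough to $(4,18,9)$. Then $\M_{\omega,c}$ is stable for $|c|\le c_*/2$, and unstable for all $|c|<c_*$ close enough to $c_*$.
\end{corollary}

\begin{theorem}[Stability for all speeds]\label{all}
Let $d=1$ and $\alpha\ne\beta$. There is $\gamma_0=\gamma_0(\alpha,\beta)$ such that, for $\gamma\ge\gamma_0$, all $\omega>0$ and all $|c|<c_*$, the set $\M_{\omega,c}$ and every orbit in it are stable.
\end{theorem}

The second question has a positive answer.

\begin{theorem}[Stability in higher dimensions]\label{high}
Let $d\in\{1,2,3\}$ and $\omega>0$.
\begin{itemize}
\item[\rm(i)] If $2\alpha=\beta=\gamma$, there is $c_0<c_*$ such that $\M_{\omega,\bc}$ is stable for $c_0<|\bc|<c_*$.
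\item[\rm(ii)] For every $(\alpha,\beta,\gamma)$ in a neighborhood of the ray $2\alpha=\beta=\gamma>0$, there is a nonempty open interval of speeds $|\bc|$ for which $\M_{\omega,\bc}$ is stable.
\end{itemize}
\end{theorem}

\begin{remark}
We do not treat the borderline cases in which $\Theta=0$ or \eqref{generic} fails. For general coefficients, the speeds between the ranges of Theorems~\ref{half} and \ref{main} also remain open.
\end{remark}

We describe the method. The proof of Theorem~\ref{known} uses only the scaling direction in the parameters $(\omega,c)$. Near $c_*$ we use the two charges separately and study the Hessian of the action. The ground states are not explicit and are not known to be unique. As $c\to c_*$, the Fourier transform of the $l$-th component concentrates on a scale $\kappa\to0$. The other two concentrate on the scale $\kappa^{1/3}$, and their common profile solves the one-dimensional Choquard equation. The nondegeneracy of this profile reduces the Hessian to a quadratic form in four variables with one linear constraint, whose sign is decided by $\Theta$. For Theorem~\ref{high} we avoid nondegeneracy by showing that $\mu_{\omega,\bc}$ has a Puiseux expansion.

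Let us mention related results. For the single derivative Schr\"odinger equation, Colin--Ohta \cite{CO06} proved stability on the whole range $c^2<4\omega$. For quadratic systems without derivatives, traveling waves are constructed in \cite{FHI24,HI26}, and \cite{HI26} proves stability for small speed. Instability of solitons in quadratic media was found analytically and numerically in the physics literature \cite{PBK95,BKT96}; see \cite{COS} for rigorous instability caused by a transfer of mass between components.

Several of our tools are adapted from earlier work. Taking absolute values in Fourier space follows \cite{BLSS,BLS}. The stability criteria follow \cite{GSS,Sh83,CO06}, and the instability criterion follows \cite{GR91,Oh14}. The one-dimensional Choquard problem was studied in \cite{CS07}. The ODE arguments in the appendix are of the type used in \cite{Le09,Lo09}.

We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ for $A\lesssim B\lesssim A$. The Fourier transform is unitary. We omit the subscripts $\omega,\bc$ when they are fixed. By scaling and by the symmetry $U\mapsto(u_1,u_2,Ru_3)(R^{-1}\cdot)$, $R\in O(d)$, stability depends on $(\omega,\bc)$ only through $|\bc|/\sqrt\omega$.

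\section{Properties of ground states}\label{sec2}
Let $|\bc|<c_*$. We use the following results of \cite{HI24}.
\begin{itemize}
\item[(H1)] Each $\Phi\in\M$ satisfies $S'(\Phi)=0$ and $2L(\Phi)+(\frac d2+1)N(\Phi)+\bc\cdot\mathbf P(\Phi)=0$. It lies in every $H^m$, and $e^{\delta|x|}\Phi\in L^2$ for some $\delta>0$ (Theorem 1.2, Corollary 2.2, Propositions 2.3, A.1). In particular $\Phi$ is a Schwartz function and $\hat\Phi$ is real analytic.
\item[(H2)] If $S(U_n)\to\mu$ and $K(U_n)\to0$, then after translations a subsequence converges in $\mathcal H^1$ to a point of $\M$ (Proposition 3.3). In particular $\M$ is compact modulo translations.
\item[(H3)] The sets $\mathcal B^\pm_{\omega,\bc}:=\{U\ne0\mid S(U)<\mu,\ \pm(N(U)+2\mu)>0\}$ are invariant under the flow, and solutions in $\mathcal B^+_{\omega,\bc}$ are global (Theorem 1.3, Propositions 4.1, 4.2).
\end{itemize}
Put $A_j(u):=\int p_j|\hat u|^2d\xi$, so that $S(U)=\frac12\sum_jA_j(u_j)+N(U)$, and
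\[
\Gamma:=\sup\{-N(U)\mid A_1(u_1)=A_2(u_2)=A_3(u_3)=1\}.
\]

\begin{lemma}\label{tri}
We have $\mu=1/(2\Gamma^2)$, and $\Phi=(\varphi_j)\in\M$ if and only if $\Gamma\Phi$ is a maximizer. In particular $A_j(\varphi_j)=-N(\Phi)=2\mu$ for each $j$.
\end{lemma}
\begin{proof}
Let $U\neq0$, $K(U)=0$ and $A:=\frac13\sum A_j(u_j)$. Then $S(U)=A/2$ and $A=-N(U)\le\Gamma\prod A_j(u_j)^{1/2}\le\Gamma A^{3/2}$. So $S(U)\ge1/(2\Gamma^2)$, with equality exactly when $\Gamma U$ is a maximizer. Conversely, if $A_j(u_j)=1$ for all $j$ and $t=-N(U)>0$, then $K(U/t)=0$ and $S(U/t)=1/(2t^2)$.
\end{proof}

From here to the end of Section~\ref{sec4} we take $d=1$. We use the coordinates
\[
F_1=\sqrt{p_1}\,\hat u_1,\qquad F_2=\sqrt{p_2}\,\hat u_2,\qquad F_3=i\,{\rm sgn}(\xi)\sqrt{p_3}\,\hat u_3 .
\]
With $v_1:=p_1^{-1/2}$, $v_2:=p_2^{-1/2}$ and $v_3:=|\xi|p_3^{-1/2}$, we have $A_j(u_j)=\|F_j\|^2$ and $-N(U)=\re T(\overline{F_1},F_2,F_3)$, where
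\[
T(F_1,F_2,F_3):=\frac1{\sqrt{2\pi}}\iint\prod_{j=1}^3(v_jF_j)(\xi_j)\,d\xi_2d\xi_3,\qquad\xi_1:=\xi_2+\xi_3 .
\]
The norm of $T$ is bounded by the $L^2$ norm of any one multiplier $v_j$ times the $L^\infty$ norms of the other two. Since $v_1,v_2\in L^2$, fixing any one argument of $T$ gives a Hilbert--Schmidt bilinear form.

\begin{lemma}
The orbit of every maximizer contains a \emph{positive maximizer}, that is, one with $F_1,F_2,F_3>0$ a.e.
\end{lemma}
\begin{proof}
By analyticity $F_j\ne0$ a.e. Since $\Gamma=\re T(\overline{F_1},F_2,F_3)\le T(|F_1|,|F_2|,|F_3|)\le\Gamma$, the functions $z_j=F_j/|F_j|$ satisfy $z_1(\xi_2+\xi_3)=z_2(\xi_2)z_3(\xi_3)$ a.e. The measurable solutions of this equation are $z_j=e^{i\theta_j-iy\xi}$ with $\theta_1=\theta_2+\theta_3$.
\end{proof}

Let $F$ be a positive maximizer, and let $\Phi$ be the ground state with coordinates $F/\Gamma$. The Euler--Lagrange equations are
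\begin{equation}\label{EL}
T(h,F_2,F_3)=\Gamma(h,F_1),\quad T(F_1,h,F_3)=\Gamma(h,F_2),\quad T(F_1,F_2,h)=\Gamma(h,F_3).
\end{equation}
In these coordinates $S''(\Phi)$ does not couple real and imaginary parts. On real triples $h$ it is the form
\[
B(h):=\sum_j\|h_j\|^2-\frac2\Gamma\left\{T(h_1,h_2,F_3)+T(h_1,F_2,h_3)+T(F_1,h_2,h_3)\right\},
\]
which is the identity plus a compact form. Multiplying $T$ by a positive constant changes neither $F$ nor $B$. Put
\[
\nu_j(h):=\int\frac{F_jh_j}{p_j}\,d\xi,\qquad\nu_P(h):=\sum_j\int\frac{\xi F_jh_j}{p_j}\,d\xi .
\]
Up to constant factors, $\nu_1+\nu_k$ and $\nu_P$ are $Q_k'(\Phi)$ and $P'(\Phi)$. We consider two conditions.
\begin{itemize}
\item[(S)] $B(h)>0$ for all real $h\ne0$ with $\nu_1+\nu_2=\nu_1+\nu_3=0$.
\item[(U)] $B(h)<0$ for some real $h$ with $\nu_1+\nu_2=\nu_1+\nu_3=\nu_P=0$.
\end{itemize}

\begin{proposition}\label{crit}
{\rm(i)} If {\rm(S)} holds, $\mathcal O(\Phi)$ is stable. If it holds for every positive maximizer, $\M$ is stable.

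{\rm(ii)} If {\rm(U)} holds, $\mathcal O(\Phi)$ is unstable. If moreover $B$ is nondegenerate, $\M$ is unstable.
\end{proposition}
\begin{proof}
(i) By \eqref{EL}, the value of $S''(\Phi)$ at an imaginary triple $(i\theta_jF_j)_j$ is
\[
\frac1{\sqrt{2\pi}\,\Gamma}\iint\left(\theta_1(\xi_1)-\theta_2(\xi_2)-\theta_3(\xi_3)\right)^2\prod_j(v_jF_j)(\xi_j)\,d\xi_2d\xi_3\ge0 .
\]
It vanishes only if $\theta_j(\xi)=\theta_j^0-y\xi$ with $\theta_1^0=\theta_2^0+\theta_3^0$, that is, only on the tangent space of $\mathcal O(\Phi)$. Consider the conserved and invariant functional
\[
\mathcal V(U):=S(U)-\mu+\Lambda\sum_{k=2,3}(Q_k(U)-Q_k(\Phi))^2 .
\]
Since $S''(\Phi)$ is the identity plus a compact form, (S) implies that for large $\Lambda$ the form $\mathcal V''(\Phi)$ is coercive on the orthogonal complement of that tangent space. Expanding at a nearest point of the orbit gives $\mathcal V(U)\sim{\rm dist}(U,\mathcal O(\Phi))^2$ near the orbit. So the orbit is stable. The claim for $\M$ follows from its compactness modulo translations.

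(ii) Here $(\cdot,\cdot)$ is the real $L^2$ product in the variable $x$. Let $X_1,X_2,X_3$ be the generators of $\mathcal T$. The gradients of $Q_2,Q_3,P$ are $\pm iX_kU$, and \eqref{NLS} reads $\partial_tU=-iE'(U)$. By (U) and density there is a Schwartz function $Z$ with $(iX_k\Phi,Z)=0$ for all $k$ and $\langle S''(\Phi)Z,Z\rangle<0$. Since $\Phi$ minimizes $S$ on $\{K=0\}\setminus\{0\}$, we must have $\langle K'(\Phi),Z\rangle\ne0$.

The $X_k\Phi$ are linearly independent. Hence on a thin tube $\mathcal U$ around $\mathcal O(\Phi)$ there is a smooth equivariant map $U\mapsto\theta(U)$ into the group such that $\theta(\Phi)=0$ and $(U,\mathcal T(\theta(U))X_k\Phi)=0$ for all $k$. Put
\[
\mathcal A(U):=(U,i\mathcal T(\theta(U))Z),\qquad\mathcal Z(U):=-i\mathcal A'(U).
\]
The functional $\mathcal A$ is bounded and invariant, and involves $U$ only through pairings with Schwartz functions. So $\mathcal Z:\mathcal U\to\mathcal H^1$ is smooth and equivariant. Also $\mathcal Z(\Phi)=Z$, because $(\Phi,iX_kZ)=0$. By invariance, $Q_k'(U)$ and $P'(U)$ annihilate $\mathcal Z(U)$. Therefore, along a solution in $\mathcal U$,
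\[
\frac d{dt}\mathcal A(U)=-\langle E'(U),\mathcal Z(U)\rangle=-\langle S'(U),\mathcal Z(U)\rangle .
\]
Choose $\tau_0$ small and then shrink $\mathcal U$. Then $\tau\mapsto S(U+\tau\mathcal Z(U))$ is concave on $[-\tau_0,\tau_0]$, and $K(U+\tau\mathcal Z(U))$ vanishes at some point of this interval. Consequently
\[
\mu\le S(U)+\tau_0|\langle S'(U),\mathcal Z(U)\rangle|\qquad(U\in\mathcal U).
\]
For small $\delta\ne0$ we have $S(\Phi+\delta Z)<\mu$. If the solution with this datum stayed in $\mathcal U$, the continuous function $\frac d{dt}\mathcal A(U)$ would be bounded away from zero. This contradicts the boundedness of $\mathcal A$. So $\mathcal O(\Phi)$ is unstable.

If $B$ is nondegenerate, $F/\Gamma$ is an isolated critical point of $S$ among real triples. If maximizers $F^n$ tend to $F$, then so do the positive maximizers $|F^n|$, and hence $|F^n|=F$ for large $n$. Thus $\mathcal O(\Phi)$ has positive distance from the rest of $\M$. By continuity in time, a solution leaving $\mathcal U$ also leaves a fixed neighborhood of $\M$.
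\end{proof}

\section{Ground states near the limiting speed}\label{sec3}
Let $\omega=1$. We consider a sequence of parameters with $c\uparrow c_*$, such that $c_l=c_*$ for exactly one $l$ and one of the following holds.
\begin{itemize}
\item[(I)] $\alpha,\beta,\gamma$ are fixed and \eqref{generic} holds.
\item[(II)] $\alpha,\beta$ are fixed, $\beta\notin\{\alpha,2\alpha\}$ and $\gamma\to\infty$.
\end{itemize}
For each term, let $F$ be any positive maximizer. We suppress the index of the sequence.

\begin{proposition}\label{one}
For all but finitely many terms, $B$ is nondegenerate and the following hold. In case {\rm(II)}, and in case {\rm(I)} with $\Theta>0$, condition {\rm(S)} holds. In case {\rm(I)} with $\Theta<0$, condition {\rm(U)} holds.
\end{proposition}
Since the sequence is arbitrary, we may pass to subsequences freely in the proof.

\subsection{Reduction to a model form}
Define $k,q_a,q_b$ by \eqref{qdef} with the current $c$. Put $\kappa:=\sqrt{c_*^2-c^2}/(2\alpha_l)$ and $\ep:=\kappa^{1/3}$. We parametrize the plane $\xi_1=\xi_2+\xi_3$ by
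\[
\xi_b=\xi,\qquad\xi_l=k+s\zeta,\qquad\xi_a=k+s(\xi+\zeta),
\]
and regard functions with index $a,b,l$ as functions of $\xi+\zeta,\xi,\zeta$ respectively. Then $p_l=\alpha_l(\zeta^2+\kappa^2)$, and the two constraints in (S) become
\begin{equation}\label{con}
\nu_a+s\nu_b=0,\qquad\nu_l+\nu_a=0 .
\end{equation}

Multiply $v_b$ by a constant so that $n(\xi):=v_a(\xi)v_b(\xi)$ has maximum $1$. In case (I), $n$ converges to $(f(\xi_*)/f)^{1/2}$ uniformly, and smoothly near $\xi_*$.

In case (II) we have $b=3$ and $\gamma v_3^2\le\gamma/(\gamma-c^2/4)\to1$. Moreover $\sqrt\gamma v_3\to1$ and $1/p_3\to0$ smoothly on compact subsets of $\R\setminus\{0\}$. In this case we redefine $f:=q_a|_{c=c_*}$. Its minimum point $\xi_*$ is not $0$, because $\alpha\ne\beta$. We put $y_a:=1/f(\xi_*)$ and $y_a'=y_b=y_b':=0$, so that $\Theta=y_a^2>0$.

In both cases the maximum point of $n$ tends to $\xi_*$, and we translate $\xi$ so that this point is $0$. With $\lambda:=\frac14(\log f)''(\xi_*)>0$, the following hold uniformly along the sequence.
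\begin{itemize}
\item[(a)] $v_a$, $v_a'$ and $v_b$ are bounded in $L^\infty$, and $v_a$ is bounded in $L^2$.
\item[(b)] $1-n(\xi)\sim\min\{\xi^2,1\}$, and $\ep^{-2}(1-n(\ep\eta))\to\lambda\eta^2$ locally uniformly.
\item[(c)] For $j=a,b$, the function $1/q_j$ is bounded and converges in $C^2$ near $0$. Its value and derivative at $0$ tend to $y_j$ and $y_j'$.
\end{itemize}

Let $w(\zeta):=\kappa/(\pi(\zeta^2+\kappa^2))$, and let $\E$ denote integration against the probability measure $w\,d\zeta$. Put $r(\zeta):=1$ if $l\ne3$, and $r(\zeta):=|1+\zeta/k|$ if $l=3$. For a real pair $g=(g_a,g_b)$ define
\[
\rho_g(\zeta):=r(\zeta)\int(v_ag_a)(\xi+\zeta)(v_bg_b)(\xi)\,d\xi,\qquad
\rho^0_g(\zeta):=\int n(\xi)g_a(\xi+\zeta)g_b(\xi)\,d\xi .
\]
After multiplication by a constant, $T=\int\sqrt w\rho_gg_l\,d\zeta$. We write $\Gamma$ for the norm of this form and $\rho_F:=\rho_{(F_a,F_b)}$. Then
\[
\Gamma^2=\E\rho_F^2=\max_{\|g_a\|=\|g_b\|=1}\E\rho_g^2,\qquad F_l=\Gamma^{-1}\sqrt w\rho_F .
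\]
Let $\|g_a\|=\|g_b\|=1$. By (a), $|\rho_g-\rho_g^0|\lesssim|\zeta|$ for $|\zeta|\le1$. For $|\zeta|>1$ we use $|\rho^0_g|\le1$, $r\lesssim|\zeta|$ and $\|\rho_g/r\|\le\|v_ag_a\|_{L^1}\|v_bg_b\|\lesssim1$. We obtain
\begin{equation}\label{err}
\E|\rho_g-\rho_g^0|+\E|\rho_g-\rho_g^0|^2\lesssim\kappa|\log\kappa|=o(\ep^2).
\end{equation}
Hence in any expression $\E[\rho_g\rho_{g'}]$ we may replace $\rho$ by $\rho^0$. The error is $o(\ep^2)$ times the product of the four $L^2$ norms.

With $\|g\|^2:=\|g_a\|^2+\|g_b\|^2$, we introduce the nonnegative quadratic form
\begin{equation}\label{D}
\begin{split}
D_\zeta(g)&:=\tfrac12\|g\|^2-\rho_g^0(\zeta)\\
&=\tfrac12\int n\,(g_a(\cdot+\zeta)-g_b)^2d\xi+\tfrac12\int(1-n)\left(g_a(\cdot+\zeta)^2+g_b^2\right)d\xi ,
\end{split}
\end{equation}
and write $D_\zeta(g,g')$ for its polarization. Note that $D_\zeta(g)\le\|g\|^2$.

\subsection{The limit profile}
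Let $\mathcal X$ be the space of real $\chi\in H^{1/2}(\R)$ with $\eta\chi(\eta)\in L^2$. Put $R_\chi(z):=\int\chi(\eta+z)\chi(\eta)d\eta$ and $D^\infty_z(\chi):=\|\chi\|^2-R_\chi(z)$. For $\|\chi\|=1$ define
\begin{equation}\label{choq}
\begin{split}
\mathcal E(\chi)&:=2\lambda\|\eta\chi\|^2+\int\frac{1-R_\chi(z)^2}{\pi z^2}\,dz\\
&=2\lambda\|\check\chi'\|^2+\iint|x-y|\,|\check\chi(x)|^2|\check\chi(y)|^2dxdy .
\end{split}
\end{equation}
The second equality follows from $\int(1-\cos zx)/(\pi z^2)\,dz=|x|$. We write $g^\ep(\eta):=\sqrt\ep\,g(\ep\eta)$, and note that
\begin{equation}\label{meas}
\ep^{-2}w(\zeta)\,d\zeta=\frac{dz}{\pi(z^2+\ep^4)}\qquad\text{for }\zeta=\ep z .
\end{equation}

\begin{lemma}\label{cpt}
Let $\|g\|\lesssim1$ and $\E D_\zeta(g)\lesssim\ep^2$. Then along a subsequence $g_a^\ep$ and $g_b^\ep$ converge in $L^2$ to the same $\chi\in\mathcal X$, and $D_{\ep z}(g)\to D_z^\infty(\chi)$ uniformly in $z$. Moreover
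\begin{gather}
\int\min\{\eta^2,\ep^{-2}\}(g_j^\ep)^2d\eta\lesssim1\qquad(j=a,b),\label{mom}\\
\liminf\ep^{-2}\E\left[1_{|\zeta|\le\delta\ep}D_\zeta(g)\right]\ge\lambda\|\eta\chi\|^2\qquad\text{for every }\delta>0 .\label{inner}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{D}, $4D_\zeta(g)\ge\|g_a(\cdot+\zeta)-g_b\|^2$. Since $\E e^{i\zeta x}=e^{-\kappa|x|}$, Plancherel's theorem gives
\[
\int\left\{e^{-\kappa|x|}|\check g_a-\check g_b|^2+(1-e^{-\kappa|x|})(|\check g_a|^2+|\check g_b|^2)\right\}dx\lesssim\ep^2 .
\]
Thus $\|g_a-g_b\|\lesssim\ep$ and $\int\min\{|x|,\ep^{-2}\}|(g_j^\ep)^\vee|^2dx\lesssim1$. By \eqref{D} and (b), \eqref{mom} holds for $j=b$, and hence for $j=a$. So the $g_j^\ep$ and their Fourier transforms are tight. This gives compactness in $L^2$, and Fatou's lemma gives $\chi\in\mathcal X$. The convergence of $D_{\ep z}$ follows from $n(\ep\cdot)g_b^\ep\to\chi$ in $L^2$.

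For fixed $t$ we have $g_a^\ep(\cdot+\ep^2t)\to\chi$. By \eqref{D}, (b) and Fatou's lemma, $\liminf\ep^{-2}D_{\kappa t}(g)\ge\lambda\|\eta\chi\|^2$. Integration against $dt/(\pi(1+t^2))$ yields \eqref{inner}.
\end{proof}

\begin{lemma}\label{prof}
We have $\E D_\zeta(F)\lesssim\ep^2$, $\Gamma\to1$ and $\|F_l-\sqrt w\|\to0$. Along a subsequence, $F_a^\ep$ and $F_b^\ep$ converge in $L^2$ to a minimizer $\phi\ge0$ of $\mathcal E$ on $\{\chi\in\mathcal X\mid\|\chi\|=1\}$, and
\begin{equation}\label{en}
\ep^{-2}\E\left[D_\zeta(F)(2-D_\zeta(F))\right]\to\mathcal E(\phi).
\end{equation}
\end{lemma}
\begin{proof}
Take a real $\chi\in C_c^\infty$ with $\|\chi\|=1$, and define $g$ by $g_a^\ep=g_b^\ep=\chi$. By (b),
\[
\rho_g^0(\ep z)=R_\chi(z)-\ep^2\lambda\int\eta^2\chi(\eta+z)\chi(\eta)\,d\eta+o(\ep^2)
\]
uniformly in $z$. With \eqref{err} and \eqref{meas}, this gives $\limsup\ep^{-2}(1-\Gamma^2)\le\mathcal E(\chi)$. By density the right side can be replaced by $\inf\mathcal E$.

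By positivity, $\rho_F^0=1-D_\zeta(F)\in[0,1]$. By \eqref{err}, $1-\Gamma^2=\E[D_\zeta(F)(2-D_\zeta(F))]+o(\ep^2)$. The first three claims follow, and Lemma~\ref{cpt} provides a limit $\phi$.

Now split the integral in \eqref{en} at $|\zeta|=\delta\ep$. In the inner region $D_\zeta(F)$ is small when $\delta$ is small, and we use \eqref{inner}. In the outer region we use \eqref{meas} and uniform convergence. Letting $\delta\to0$, we find that the lower limit in \eqref{en} is at least $\mathcal E(\phi)$. The upper limit is at most $\inf\mathcal E$, which completes the proof.
\end{proof}

For $\chi\in\mathcal X$ with $\chi\perp\phi$, let $H_\infty(\chi)$ be the coefficient of $t^2$ in $\mathcal E((\phi+t\chi)/\|\phi+t\chi\|)$. The first line of \eqref{choq} gives
\begin{equation}\label{Hinf}
\begin{split}
H_\infty(\chi)={}&2\lambda\|\eta\chi\|^2-\mathcal E(\phi)\|\chi\|^2\\
&+\int\left\{2R_\phi(z)D^\infty_z(\chi)-4D_z^\infty(\phi,\chi)^2+D_z^\infty(\phi)^2\|\chi\|^2\right\}\frac{dz}{\pi z^2}.
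\end{split}
\end{equation}
In Lemma~\ref{A1} we show that
\begin{equation}\label{Hpos}
H_\infty(\chi)>0\ \text{ if }\chi\ne0,\qquad H_\infty(\chi)\ge8\lambda\Big(\int\eta\phi\chi\,d\eta\Big)^2 .
\end{equation}

\subsection{Proof of Proposition~\ref{one}}
We divide the proof into five steps.

\medskip\noindent{\bf Step 1.} We decompose $B$. Write $h_j=\tau_jF_j+g_j$ with $g_j\perp F_j$, and put $g=(g_a,g_b)$. Set
\[
W:=\Gamma^{-1}\sqrt w\left(\rho_{(g_a,F_b)}+\rho_{(F_a,g_b)}\right),\qquad
H(g):=\|g\|^2-2\Gamma^{-2}\E[\rho_F\rho_g]-\|W\|^2 .
\]
By \eqref{EL}, $W\perp F_l$ and
\begin{equation}\label{dec}
B(h)=B_0(\tau)+\|g_l-W\|^2+H(g),\qquad B_0(\tau):=\sum_j\tau_j^2-2\sum_{j<j'}\tau_j\tau_{j'} .
\end{equation}
Since $g_j\perp F_j$, we have $\rho^0_{(g_a,F_b)}+\rho^0_{(F_a,g_b)}=-2D_\zeta(F,g)$. So \eqref{err} gives
\begin{equation}\label{H}
\Gamma^2H(g)=\E\left[2\rho_F^0D_\zeta(g)-4D_\zeta(F,g)^2-\rho_F^0D_\zeta(F)\|g\|^2\right]+o(\ep^2)\|g\|^2 .
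\end{equation}
Using $D_\zeta(F,g)^2\le D_\zeta(F)D_\zeta(g)$ and $\E D_\zeta(F)\lesssim\ep^2$, we deduce
\begin{equation}\label{gar}
\Gamma^2H(g)\ge2\E D_\zeta(g)-C\ep^2\|g\|^2 .
\end{equation}

\noindent{\bf Step 2.} We prove a spectral gap. Suppose $\|g\|\lesssim1$ and $H(g)\le C\ep^2$. By \eqref{gar}, Lemma~\ref{cpt} applies and gives a limit $\chi\perp\phi$. We claim that
\begin{equation}\label{liminf}
\liminf\ep^{-2}H(g)\ge H_\infty(\chi).
\end{equation}
On $|\zeta|\le\delta\ep$, the sum of the first two terms in \eqref{H} is at least $(2-6D_\zeta(F))D_\zeta(g)$, and we apply \eqref{inner}. On $|\zeta|>\delta\ep$ we pass to the limit by \eqref{meas}. For the third term we write
\[
-\rho_F^0D_\zeta(F)=\tfrac12D_\zeta(F)^2-\tfrac12D_\zeta(F)(2-D_\zeta(F)),
\]
and use Fatou's lemma, \eqref{en} and $\|g\|^2\to2\|\chi\|^2$. Letting $\delta\to0$ and comparing with \eqref{Hinf}, we obtain \eqref{liminf}.

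By \eqref{liminf} and \eqref{Hpos}, no subsequence can have $\|g\|=1$ and $\limsup\ep^{-2}H(g)\le0$. Together with \eqref{gar}, this shows that for all but finitely many terms
\begin{equation}\label{gap}
H(g)\gtrsim\ep^2\|g\|^2+\E D_\zeta(g)\qquad\text{whenever }g_a\perp F_a,\ g_b\perp F_b .
\end{equation}
The eigenvalues of $B_0$ are $2,2,-1$. Hence $B$ is nondegenerate.

\medskip\noindent{\bf Step 3.} We introduce the limit form. For $(\tau,X)\in\R^3\times\R$ put
\begin{align*}
B_*(\tau,X)&:=B_0(\tau)+2\tau_l^2+8\lambda X^2\\
&=3\Big(\tau_l-\frac{\tau_a+\tau_b}3\Big)^2+\frac23(\tau_a^2-4\tau_a\tau_b+\tau_b^2)+8\lambda X^2,\\
\ell(\tau,X)&:=y_a\tau_a+sy_b\tau_b+(y_a'+sy_b')X .
\end{align*}
The form $B_*$ has signature $(3,1)$. The value of its dual form at $\ell$ is
\[
-\frac12(y_a^2+y_b^2+4sy_ay_b)+\frac{(y_a'+sy_b')^2}{8\lambda}=-\frac\Theta2 .
\]
So $B_*$ is positive definite on $\ker\ell$ if $\Theta>0$, and takes a negative value on $\ker\ell$ if $\Theta<0$.

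We shall also use $\vartheta_0:=\kappa^2/(\zeta^2+\kappa^2)$ and $\vartheta_1:=\kappa\zeta/(\zeta^2+\kappa^2)$. Under $\E$ these bounded functions have means $\frac12$ and $0$. Both have variance $\frac18$, and they are uncorrelated. By Lemma~\ref{prof}, the same holds in the limit for the measure $F_l^2d\zeta$.

\medskip\noindent{\bf Step 4.} Let $\Theta>0$. Suppose that, along a subsequence, $h\ne0$ satisfies \eqref{con} and $B(h)\le0$. By \eqref{dec} and \eqref{gap}, $\tau\ne0$. We normalize $|\tau|=1$ and assume that $\tau\to\bar\tau$. Then
\[
\|g_l-W\|^2+H(g)\le1,\qquad\|g\|\lesssim\ep^{-1},\qquad\E D_\zeta(g)\lesssim1 .
\]
Apply Step 2 to $\ep g$, call the limit $\chi$, and put $X:=\int\eta\phi\chi\,d\eta$. By \eqref{liminf} and \eqref{Hpos}, $\liminf H(g)\ge8\lambda X^2$.

For $j=a,b$, the orthogonality $g_j\perp F_j$ gives
\[
\nu_j(h)=\tau_j\int\frac{F_j^2}{q_j}\,d\xi+\int\frac{q_j(\ep\eta)^{-1}-q_j(0)^{-1}}{\ep}F_j^\ep\cdot\ep g_j^\ep\,d\eta .
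\]
By (c) and \eqref{mom}, the factor in front of $\ep g_j^\ep$ is bounded in $L^2$ and converges weakly to $y_j'\eta\phi$. Also $\ep g_j^\ep\to\chi$ strongly. Hence $\nu_j(h)\to y_j\bar\tau_j+y_j'X$, and the first constraint gives $\ell(\bar\tau,X)=0$.

The second constraint gives $\int\vartheta_0F_lh_l\,d\zeta=\alpha_l\kappa^2\nu_l=-\alpha_l\kappa^2\nu_a\to0$. By \eqref{err},
\[
\int|F_lW|\,d\zeta\lesssim\left(\E D_\zeta(F)\right)^{1/2}\left(\E D_\zeta(g)\right)^{1/2}+o(\ep^2)\|g\|\to0 .
\]
Since $g_l-W\perp F_l$, we conclude that
\[
\int\left(\vartheta_0-\tfrac12\right)F_l\,(g_l-W)\,d\zeta\to-\tfrac12\bar\tau_l .
\]
The Cauchy--Schwarz inequality gives $\liminf\|g_l-W\|^2\ge2\bar\tau_l^2$. Now \eqref{dec} yields $B_*(\bar\tau,X)\le0$, which contradicts Step 3. Thus (S) holds.

\medskip\noindent{\bf Step 5.} Let $\Theta<0$, so that we are in case (I). If $b=3$, multiply $v_b$, $F_b$ and $h_b$ by ${\rm sgn}(\xi_3\xi_*)$. This changes neither $B$ nor the constraints. Now $F_a,F_b$ are Schwartz functions. All derivatives of $v_a,v_b$ are bounded, and those of $v_a$ are bounded in $L^2$. For $m=1,2$ put
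\[
\rho^{(m)}(\zeta):=r(\zeta)\int\partial_\xi^m\left[v_a(\xi+\zeta)v_b(\xi)\right]F_a(\xi+\zeta)F_b(\xi)\,d\xi .
\]
By Lemma~\ref{prof}, for fixed $t$ we have $\rho^{(1)}(\kappa t)\to\lim n'(0)=0$ and $\rho^{(2)}(\kappa t)\to\lim n''(0)=-2\lambda$. These functions are bounded for $|\zeta|\le1$, and $|\zeta|>1$ is handled as in \eqref{err}. So the convergence holds in mean square under $\E$.

Take $g=(F_a',F_b')$, which satisfies $g_j\perp F_j$. Integration by parts and \eqref{EL} give
\[
W=-\Gamma^{-1}\sqrt w\rho^{(1)}\to0\ \text{ in }L^2,\qquad H(g)=-\Gamma^{-2}\E[\rho_F\rho^{(2)}]-\|W\|^2\to2\lambda .
\]
For $(\tau,X,t_0,t_1)\in\R^6$ we now define
\[
h_j:=\tau_jF_j-2XF_j'\quad(j=a,b),\qquad h_l:=\tau_lF_l+\sum_{m=0,1}t_m\Big(\vartheta_m-\int\vartheta_mF_l^2\,d\zeta\Big)F_l .
\]
By \eqref{dec}, $B(h)\to B_0(\tau)+\frac18(t_0^2+t_1^2)+8\lambda X^2$.

Integration by parts shows that $\nu_j(h)\to y_j\tau_j+y_j'X$ for $j=a,b$, and that the terms $j=a,b$ of $\nu_P(h)$ are bounded. The remaining term of $\nu_P(h)$ is $k\nu_l+s(\alpha_l\kappa)^{-1}\int\vartheta_1F_lh_l\,d\zeta$. Therefore the three linear forms
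\[
\nu_a+s\nu_b,\qquad\alpha_l\kappa^2(\nu_l+\nu_a),\qquad s\alpha_l\kappa\left(\nu_P-k(\nu_l+\nu_a)\right)
\]
on $\R^6$ converge to the linearly independent forms $\ell(\tau,X)$, $\frac12\tau_l+\frac18t_0$ and $\frac18t_1$.

Choose $(\tau,X)\in\ker\ell$ with $B_*(\tau,X)<0$. The limit forms vanish at $(\tau,X,-4\tau_l,0)$. By their independence, this point is a limit of points at which the three constraints in (U) hold exactly. Along those points $B(h)\to B_*(\tau,X)<0$. Thus (U) holds.\qed

\section{Ground states in the cubic limit}\label{sec4}
Let $\omega=1$. We now consider a sequence of parameters with $0\le c<c_*$ of one of the following kinds.
\begin{itemize}
\item[(III)] $\alpha,\beta,\gamma$ are fixed, exactly two of the $c_j$ equal $c_*$, and $c\to c_*$.
\item[(IV)] $\alpha,\beta$ are fixed, $\gamma\to\infty$ and $c\to c_\infty$, where $c_\infty<c_*$ or $\beta=2\alpha$.
\end{itemize}

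\begin{proposition}\label{two}
For any choice of positive maximizers $F$, condition {\rm(S)} holds for all but finitely many terms.
\end{proposition}
\begin{proof}
{\bf Step 1.} We identify the limit of $T$. Let $o$ be the index with $c_o>c_*$ in case (III), and $o=3$ in case (IV). Let $a<b$ now denote the other two indices. Put $\kappa:=\sqrt{c_*^2-c^2}$. For $j=a,b$ write $\xi_j=c/(2\alpha_j)\pm\kappa\eta_j$, with signs such that $\xi_o=\xi^0+\kappa(\eta_a+\eta_b)$ for a constant $\xi^0$. Then
\[
\kappa^{-2}p_j=\alpha_j(\eta_j^2+m_j+o(1))\qquad(j=a,b)
\]
with constants $m_a,m_b>0$. If $o=3$ and $\kappa\to0$, then $\beta=2\alpha$, so $\xi^0=c/(2\beta)$ stays away from $0$. Hence, after multiplying each $v_j$ by a constant, we have the following in the new variables.
\begin{itemize}
\item $v_j\to v_j^\infty:=(\eta^2+m_j)^{-1/2}$ uniformly for $j=a,b$, and also in $L^2$ for $j=a$.
\item $v_o\to1$ and $\kappa^2/p_o\to0$, boundedly and a.e.
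\end{itemize}
Since $|(v_a^\infty g_a)*(v_b^\infty g_b)(\eta)|\lesssim(1+|\eta|)^{-1}\|g_a\|\|g_b\|$, dominated convergence shows that a multiple of $T$ converges in norm to
\[
T_\infty(g_a,g_b,g_o):=\frac1{\sqrt{2\pi}}\int\left((v_a^\infty g_a)*(v_b^\infty g_b)\right)g_o\,d\eta .
\]
We rescale the $F_j$ unitarily, and let $\Gamma_\infty$ be the norm of $T_\infty$.

\medskip\noindent{\bf Step 2.} We prove compactness. Let $F\rightharpoonup F^\infty$ along a subsequence. As $F_a\ge0$, we have $\Gamma_\infty-o(1)\le T_\infty(F)\lesssim(v_a^\infty,F_a)$, so $F_a^\infty\ne0$. Equations \eqref{EL} pass to the limit, because the bilinear forms in them are compact. Hence $\Gamma_\infty\|F_j^\infty\|^2=T_\infty(F^\infty)$ for all $j$. So the three norms equal one number $t\in(0,1]$, and $\Gamma_\infty t^2\le\Gamma_\infty t^3$. Thus $t=1$, the convergence is strong, and $F^\infty$ maximizes $T_\infty$. In particular $B$ converges in norm to the corresponding form $B_\infty$.

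\medskip\noindent{\bf Step 3.} Suppose that (S) fails along a subsequence, for unit vectors $h\rightharpoonup h^\infty$. Since $B_\infty$ is the identity plus a compact form, $h^\infty\ne0$ and $B_\infty(h^\infty)\le0$. By Step 1, $\kappa^2\nu_o(h)\to0$. The constraints give $|\nu_a|=|\nu_b|=|\nu_o|$, and so
\begin{equation}\label{orth}
\int(v_j^\infty)^2F_j^\infty h_j^\infty\,d\eta=0\qquad(j=a,b).
\end{equation}
Define $\hat\psi_j:=v_j^\infty F_j^\infty/\Gamma_\infty$ and $\hat\chi_j:=v_j^\infty h_j^\infty$ for $j=a,b$. In physical space, $B_\infty$ is the Hessian of
\[
\mathcal S(\psi_a,\psi_b)+\tfrac12\|\psi_o-\psi_a\psi_b\|^2,\qquad
\mathcal S:=\tfrac12\sum_{j=a,b}\left(\|\psi_j'\|^2+m_j\|\psi_j\|^2\right)-\tfrac12\|\psi_a\psi_b\|^2,
\]
at the critical point with $\psi_o=\psi_a\psi_b$. Equation \eqref{orth} says $\chi_j\perp\psi_j$, and $\chi_j(-x)=\overline{\chi_j(x)}$ because $h^\infty$ is real. By Lemma~\ref{A2}, $B_\infty(h^\infty)\le0$ forces $\chi_a=\chi_b=0$. Then $B_\infty(h^\infty)=\|h_o^\infty\|^2>0$, a contradiction.
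\end{proof}

\section{Proof of stability and instability results}
\subsection{The case $d=1$}
\begin{proof}[Proof of Theorem~\ref{half}]
Let $\Phi\in\M_{\omega,c}$. The identity in (H1) and $K(\Phi)=0$ give $L(\Phi)=\omega Q(\Phi)$. By Lemma~\ref{tri}, $2L(\Phi)+G(\Phi)=\sum A_j(\varphi_j)=6\mu$. Hence
\[
G(\Phi)=6\mu-\frac12\sum_j\int(\alpha_j\xi^2+\omega_j)|\hat\varphi_j|^2d\xi .
\]
Since $c_j|\xi|\le\alpha_j\xi^2+\omega_j$, we have $p_j\ge(1-|c|/c_j)(\alpha_j\xi^2+\omega_j)$, strictly a.e.\ if $c\ne0$. As $A_j(\varphi_j)=2\mu$ for each $j$,
\[
G(\Phi)\ge\mu\Big(6-\sum_j\frac{c_j}{c_j-|c|}\Big).
\]
The inequality is strict if $c\ne0$, and the right side is $3\mu$ if $c=0$. So $G>0$ on $\M_{\omega,c}$. By (H2), $\M_{\omega,c}=\M_{\omega,c}^*(\eta)$ for some $\eta>0$, and Theorem~\ref{known} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Parts (i) and (ii) follow from Propositions~\ref{one} and \ref{crit}, since the sequence $c\uparrow c_*$ and the maximizers are arbitrary. If exactly two of the $c_j$ equal $c_*$, part (iii) follows in the same way from Proposition~\ref{two}. If all three do, then $2\alpha=\beta=\gamma$, and the claim is Theorem~\ref{high}\,(i), proved below.
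\end{proof}

\begin{proof}[Proof of Corollary~\ref{counter}]
Take $(\alpha,\beta,\gamma)=(4,18,9)$ and $\omega=2$. Then $(c_1,c_2,c_3)=(8,12,6\sqrt2)$, so $l=1$, $s=-1$ and $k=1$. We find $q_a=18\xi^2-28\xi+12$, $q_b=9\xi^2-8\xi+2$ and
\[
f(\xi)-2=2\xi^{-2}(3\xi-2)^2(9\xi^2-10\xi+3).
\]
The last factor is positive, so \eqref{generic} holds with $\xi_*=2/3$. Here $y_a=3/4$ and $y_b=3/2$. Therefore $\Theta\le\frac9{16}+\frac94-\frac92<0$. These conditions are open in $(\alpha,\beta,\gamma)$, and we apply Theorems~\ref{half} and \ref{main}\,(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
We may take $\omega=1$ and $c\ge0$. For large $\gamma$, the speed $c_*$ does not depend on $\gamma$. Suppose that there are $\gamma_n\to\infty$, speeds in $[0,c_*)$ converging to some $c_\infty$, and positive maximizers for which (S) fails. If $c_\infty<c_*$ or $\beta=2\alpha$, this contradicts Proposition~\ref{two}. Otherwise it contradicts case (II) of Proposition~\ref{one}. Hence for large $\gamma$ condition (S) always holds, and Proposition~\ref{crit} applies.
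\end{proof}

\subsection{Stability in higher dimensions}
\begin{remark}\label{empty}
Let $\Phi\in\M_{\omega,\bc}$ and $\tilde\Phi:=(\varphi_1,\varphi_2,-\varphi_3)(-\cdot)$. Then $-N(\tilde\Phi)=2\mu$ and $\sum A_j(\tilde\varphi_j)=6\mu-4\bc\cdot\mathbf P(\Phi)$. The inequality $-N\le\Gamma(\frac13\sum A_j)^{3/2}$ forces $\bc\cdot\mathbf P(\Phi)\le0$. So $\M^*_{\omega,\bc}(\eta)=\emptyset$ for $d=2$ and every $\eta>0$.
\end{remark}

Fix $\bc\ne0$ and write $\mu(\omega):=\mu_{\omega,\bc}$. For $\Phi\in\M_{\omega,\bc}$ and $\omega'$ near $\omega$,
\begin{equation}\label{touch}
\mu(\omega')\le\max_{t>0}S_{\omega',\bc}(t\Phi)=\mu(\omega)\Big(1+\frac{(\omega'-\omega)Q(\Phi)}{3\mu(\omega)}\Big)^3 .
\end{equation}

\begin{lemma}\label{conv}
If $\mu$ is $C^2$ near $\omega$ and $\mu''(\omega)>0$, then $\M_{\omega,\bc}$ is stable.
\end{lemma}
\begin{proof}
By \eqref{touch}, $\mu'(\omega)=Q(\Phi)>0$ for every $\Phi\in\M_{\omega,\bc}$. So for small $\tau>0$,
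\[
S_{\omega\pm\tau,\bc}(\Phi)=\mu(\omega)\pm\tau\mu'(\omega)<\mu(\omega\pm\tau),\qquad\mu(\omega-\tau)<-\tfrac12N(\Phi)<\mu(\omega+\tau).
\]
Hence some $\delta$-neighborhood of $\M_{\omega,\bc}$ lies in $\mathcal B^+_{\omega+\tau,\bc}\cap\mathcal B^-_{\omega-\tau,\bc}$. By (H3), solutions starting there are global and satisfy $\mu(\omega-\tau)<-\frac12N(U(t))<\mu(\omega+\tau)$. If $\tau$ and $\delta$ are small, $S(U(t))-\mu(\omega)$ and $K(U(t))=2S(U(t))+N(U(t))$ are therefore small uniformly in $t$. We conclude by (H2).
\end{proof}

We use two standard facts on subanalytic functions \cite{BM88}. First, the maximum of finitely many functions $t\mapsto\max_{|z|\le r}J(z,t)$ is subanalytic on $[0,t_0]$, if $z$ is finite dimensional and each $J$ is real analytic near $\{|z|\le r\}\times[0,t_0]$. Second, a continuous subanalytic function on $[0,t_0]$ is, near $0$, a convergent power series in $t^{1/q}$ for some $q\in\mathbb N$.

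\begin{lemma}\label{puis}
Let $A_{j,t}(u)=\int p_{j,t}|\hat u|^2d\xi$, where the quadratic polynomials $p_{j,t}$ are affine in $t$ and $p_{j,0}\sim1+|\xi|^2$. Let $\mathbf a\in\C^d$ and $b_0,b_1\in\R$ with $(\mathbf a,b_0)\ne0$. Put
\[
J_t(U):=\prod_jA_{j,t}(u_j)^{-1/2}\re\int\left(\mathbf a\cdot u_3+(b_0+b_1t)\nabla\cdot u_3\right)\overline{u_1}\cdot u_2\,dx .
\]
Suppose that $\Psi(t):=\sup J_t$ is attained for small $t>0$. Then $\Psi(0)>0$, and for small $t\ge0$ the function $\Psi$ is a convergent power series in $t^{1/q}$ for some $q\in\mathbb N$.
\end{lemma}
\begin{proof}
We work on the analytic manifold $\Sigma:=\{A_{j,0}(u_j)=1,\ j=1,2,3\}$. There $J_t\to J_0$ uniformly, together with the gradient. So $\Psi$ is continuous, and clearly $\Psi(0)>0$.

Let $U_n\in\Sigma$ maximize $J_{t_n}$, where $0\le t_n\to0$. We have $J_0(U)\lesssim\|u_1\|_{L^4}$ on $\Sigma$. By Lieb's theorem \cite{Li83}, a bounded sequence in $H^1$ that does not tend to $0$ in $L^4$ has, after translations, a subsequence with a nonzero weak limit. By Rellich's theorem, such a limit of $U_n$ solves the Euler--Lagrange equations for $t=0$. As in Step 2 of Proposition~\ref{two}, the convergence is then strong. Thus the maximizers of $J_0$ form a compact set modulo translations, and the maximizers of $J_t$ approach this set.

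At a maximizer of $J_0$, the Hessian of $J_0|_\Sigma$ is $-\Psi(0)$ times the identity plus a compact operator. We apply the analytic implicit function theorem on the complement of its kernel. It shows that all nearby critical points of $J_t$ have the form $U(z,t)\in\Sigma$, where $U$ is analytic and $z$ ranges over a closed finite-dimensional ball. Modulo translations, finitely many such neighborhoods contain all maximizers for small $t\ge0$. Hence $\Psi(t)=\max_m\max_zJ_t(U_m(z,t))$, and the two facts above apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{high}]
(i) Put $m:=\omega-|\bc|^2/(4\beta)>0$ and $\mathbf k_j:=\bc/(2\alpha_j)$. Then $\mathbf k_1=\mathbf k_2+\mathbf k_3$. Write $u_j(x)=e^{i\mathbf k_j\cdot x}w_j(\sqrt mx)$. We obtain
\begin{align*}
A_j(u_j)&=m^{1-d/2}\left(\alpha_j\|\nabla w_j\|^2+(\omega_j/\omega)\|w_j\|^2\right),\\
-N(U)&=m^{-d/2}\re\int\left(i\mathbf k_3\cdot w_3+\sqrt m\,\nabla\cdot w_3\right)\overline{w_1}\cdot w_2\,dx .
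\end{align*}
By Lemma~\ref{tri}, $\mu(\omega)=\frac12m^{3-d/2}\Psi(\sqrt m)^{-2}$, where $\Psi$ is as in Lemma~\ref{puis}; the supremum is attained by Theorem~\ref{known}. The series may be differentiated term by term, so for some $C>0$
\[
\mu''(\omega)=C\left(3-\tfrac d2\right)\left(2-\tfrac d2\right)m^{1-d/2}(1+o(1))>0\qquad\text{as }m\downarrow0 .
\]
Since $m\downarrow0$ means $|\bc|/c_*\uparrow1$, Lemma~\ref{conv} and scaling give (i).

(ii) At a point of the ray, choose $\omega_-<\omega_+$ such that $\mu$ is strictly convex on $[\omega_-,\omega_+]$. By Lemma~\ref{tri}, $\mu$ is continuous in $(\alpha,\beta,\gamma)$. So for nearby coefficients $\mu$ is still not concave on this interval. Lemma~\ref{puis} with $t=\pm(\omega'-\omega)$ shows that $\mu$ is continuous there, and analytic outside a finite set. Suppose $\mu''\le0$ outside that set. By \eqref{touch}, at each exceptional point the left derivative is at least the right derivative. Then $\mu$ would be concave. Hence $\mu''>0$ on some interval, and Lemma~\ref{conv} applies.
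\end{proof}

\appendix
\section{Nondegeneracy for the limit problems}
\begin{lemma}\label{A1}
Let $\phi\ge0$ minimize $\mathcal E$ on $\{\chi\in\mathcal X\mid\|\chi\|=1\}$. Then \eqref{Hpos} holds for all $\chi\in\mathcal X$ with $\chi\perp\phi$.
\end{lemma}
\begin{proof}
A translation in $\eta$ changes only the first term of $\mathcal E$. Centering a unit vector $\chi$ therefore gives $\mathcal E(\chi)\ge\mathcal E(\phi)+2\lambda(\int\eta\chi^2d\eta)^2$. In particular $\int\eta\phi^2d\eta=0$. Expanding this inequality at $\phi$ gives the second claim.

Let $\psi:=\check\phi$. Then $\psi(-x)=\overline{\psi(x)}$, so $|\psi|$ is even, and by \eqref{choq} it also gives a minimizer. Both $\psi$ and $|\psi|$ solve
\begin{equation}\label{ode}
2\lambda\psi''=Y\psi,\qquad Y:=2|x|*|\psi|^2-{\rm const},\qquad Y''=4|\psi|^2,
\end{equation}
with the same $Y$. So $|\psi|>0$, and $\psi$ is a multiple of $|\psi|$ since their Wronskian vanishes. As $\psi(0)>0$, the function $\psi$ is positive and even. Since $Y$ grows linearly, $\psi,\psi',\psi''$ decay exponentially. Since $Y$ is even and convex and $\int Y\psi^2<0$, we have $Y(0)<0$.

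Write $\check\chi=u+iv$ with $u$ even and $v$ odd. The operator $L_-:=-2\lambda\partial_x^2+Y$ is nonnegative, with kernel spanned by $\psi$, and
\[
H_\infty(\chi)=\Big\{\langle L_-u,u\rangle+4\iint|x-y|(\psi u)(x)(\psi u)(y)\,dxdy\Big\}+\langle L_-v,v\rangle .
\]
Both parts are nonnegative by minimality. Suppose $H_\infty(\chi)=0$. Then $v=0$, and $u$ minimizes the first part under the constraint $u\perp\psi$. Hence there is an even function $Z=4|x|*(\psi u)-{\rm const}$ with
\[
2\lambda u''=Yu+Z\psi,\qquad Z''=8\psi u .
\]
By the scaling $(\psi,Y)\mapsto t^2(\psi,Y)(t\cdot)$ of \eqref{ode}, the pair $(u_0,Z_0):=(2\psi+x\psi',2Y+xY')$ solves the same linear system. As $Z_0(0)\ne0$, we can choose $t$ so that $(\tilde u,\tilde Z):=(u,Z)-t(u_0,Z_0)$ has $\tilde Z(0)=0$. For $\theta:=\tilde u/\psi$ we get
\[
2\lambda(\psi^2\theta')'=\psi^2\tilde Z,\qquad\tilde Z''=8\psi^2\theta,\qquad\theta'(0)=\tilde Z(0)=\tilde Z'(0)=0 .
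\]
If $\theta(0)>0$, then $\theta$, $\tilde Z$ and $\psi^2\theta'$ are positive and increasing on $(0,\infty)$. This is impossible, because $\psi^2\theta'=\psi\tilde u'-\psi'\tilde u\in L^1$. The case $\theta(0)<0$ is symmetric. So $\theta(0)=0$, and $u=tu_0$ by uniqueness for the ODE. Finally $0=\int\psi u=\frac32t$, so $\chi=0$.
\end{proof}

\begin{lemma}\label{A2}
Let $\psi=(\psi_a,\psi_b)$ and $\mathcal S$ be as in Step 3 of Proposition~\ref{two}. Let $\chi=(\chi_a,\chi_b)\in(H^1)^2\setminus\{0\}$ satisfy $\chi_j(-x)=\overline{\chi_j(x)}$ and $\chi_j\perp\psi_j$. Then $\langle\mathcal S''(\psi)\chi,\chi\rangle>0$.
\end{lemma}
\begin{proof}
The pair $\psi$ maximizes $\|\psi_a\psi_b\|^2/\prod_j(\|\psi_j'\|^2+m_j\|\psi_j\|^2)$, and so does $(|\psi_a|,|\psi_b|)$. As in Lemma~\ref{A1}, the $\psi_j$ are positive and even. They decay exponentially and solve
\[
\psi_a''=(m_a-\psi_b^2)\psi_a,\qquad\psi_b''=(m_b-\psi_a^2)\psi_b .
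\]
Since $\hat\psi_j\ge0$, each $\psi_j$ is largest at $0$. From $\int(\psi_b^2-m_a)\psi_a^2>0$ we get $\psi_a''(0)<0$, and likewise $\psi_b''(0)<0$.

On imaginary parts, $\mathcal S''(\psi)$ consists of two Schr\"odinger operators with the positive null functions $\psi_j$. So it is positive on nonzero odd pairs. It remains to treat real even $\chi$. Let $\mathcal L$ be $\mathcal S''(\psi)$ on such pairs.

As in Lemma~\ref{tri}, $\psi$ minimizes $\mathcal S$ on its Nehari manifold, so $\mathcal L$ has at most one negative direction. For $z_j:=\psi_j+x\psi_j'$ we have $\mathcal Lz=-2(m_a\psi_a,m_b\psi_b)$. Hence
\[
\langle\mathcal Lz,z\rangle=-\sum_jm_j\|\psi_j\|^2<0,\qquad\langle\mathcal Lz,\chi\rangle=0 .
\]
It follows that $\langle\mathcal L\chi,\chi\rangle\ge0$, with equality only if $\mathcal L\chi=0$.

Suppose $\mathcal L\chi=0$ and put $\theta_j:=\chi_j/\psi_j$. Then
\[
(\psi_a^2\theta_a')'=-2\psi_a^2\psi_b^2\theta_b,\qquad(\psi_b^2\theta_b')'=-2\psi_a^2\psi_b^2\theta_a,\qquad\theta_j'(0)=0 .
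\]
The function $\sum_j(\psi_j'\chi_j'-\psi_j''\chi_j)$ is constant and integrable, hence zero. Its value at $0$ shows that $\theta_a(0),\theta_b(0)$ both vanish or have opposite signs. In the first case $\chi=0$. In the second we may assume $\theta_a(0)>0>\theta_b(0)$. Then $\theta_a$ increases, $\theta_b$ decreases, and $\psi_a^2\theta_a'$ is positive and increasing on $(0,\infty)$. This contradicts $\psi_a^2\theta_a'=\psi_a\chi_a'-\psi_a'\chi_a\in L^1$.
\end{proof}

\end{document}
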